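\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\cov}{\operatorname{\mathsf{cov}}}
\newcommand{\cof}{\operatorname{\mathsf{cof}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\non}{\operatorname{\mathsf{non}}}
\newcommand{\dom}{\operatorname{\mathsf{dom}}}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Unions of strongly meager sets]{Strongly meager sets are not closed under finite unions if $\cov(\N)=\cc$ or $\cof(\N)=\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

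\begin{abstract}
Bartoszy\'nski and Shelah proved from $\CH$ that the strongly meager subsets of $2^\omega$ are not closed under finite unions. We prove this from $\cov(\N)=\cc$, and also from $\cof(\N)=\aleph_1$, in every nondiscrete locally compact Polish group. In fact, for each $n$ some union of $n+1$ strongly meager sets is not a union of $n$ of them. The same holds after adding uncountably many random reals to any model.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Galvin, Mycielski and Solovay \cite{GMS}, a set of reals has strong measure zero exactly when every meager set can be translated off it. Putting null sets in place of meager sets gives the strongly meager sets. Strong measure zero sets always form a $\sigma$-ideal. For strongly meager sets, even closure under finite unions is independent of $\ZFC$. This paper is about the hypotheses under which it fails.

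Throughout, $G$ is a locally compact Polish group, written multiplicatively, and ``null'' refers to its Haar measure. The main examples are $2^\omega$, $\R$ and $\T=\R/\Z$. We write $\N$ and $\M$ for the ideals of null and meager subsets of $2^\omega$, and $\cc=2^{\aleph_0}$. Recall that $\cov(\N)$ is the least number of null sets covering $2^\omega$, that $\cof(\N)$ is the least size of a cofinal subfamily of $\N$, and that $\non(\M)$ is the least size of a nonmeager set. We have
$$\aleph_1\le\cov(\N)\le\non(\M)\le\cof(\N)\le\cc.$$
See \cite{BJ} for this and other background.

\begin{definition}
A set $X\subseteq G$ is strongly meager if $XH\ne G$ for every null set $H$. The family of these sets is denoted by $\SM(G)$, and $\SM=\SM(2^\omega)$.
\end{definition}

Taking $N=H^{-1}$, we see that $X\in\SM(G)$ if and only if for every null set $N$ there is $y$ with $X\cap yN=\emptyset$. We will always use this form of the definition.

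There are several models in which $\SM$ is a $\sigma$-ideal.

\begin{theorem}\label{known}
\begin{enumerate}
\item (Carlson \cite{Ca}) In the Cohen model all strongly meager sets are countable.
\item (Judah and Shelah \cite{JS}, see also \cite{Pa}) It is consistent with Martin's Axiom for $\sigma$-centered posets that all strongly meager sets are countable.
\item (Bartoszy\'nski and Shelah \cite{BS2}) For regular $\kappa>\aleph_0$, it is consistent with $\MA_{<\kappa}$ that $\SM=[2^\omega]^{<\kappa}$.
\end{enumerate}
\end{theorem}

In the opposite direction we have the following.

\begin{theorem}[Bartoszy\'nski and Shelah \cite{BS1}]\label{BS}
$\CH$ implies that $\SM$ is not closed under finite unions.
\end{theorem}

It is remarked in \cite{BS1}, without details, that the forcing constructed there shows that the conclusion is not equivalent to $\CH$. We are not aware of an earlier proof from Martin's Axiom, or from any assumption on cardinal invariants weaker than $\CH$. See \cite{Ci} for a recent account of these classes of sets.

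We will measure how far a set is from being strongly meager as follows.

\begin{definition}
A set $X\subseteq G$ is $n$-thick if there is a null set $H$ such that
$$X\cap z_1H\cap\dots\cap z_nH\neq\emptyset\quad\text{for all }z_1,\dots,z_n\in G.$$
\end{definition}

Thus $1$-thick means not strongly meager, and an $n$-thick set is not a union of $n$ strongly meager sets. Our main result is:

\begin{theorem}\label{main}
Assume that $\cov(\N)=\cc$ or that $\cof(\N)=\aleph_1$. Let $G$ be a nondiscrete locally compact Polish group. Then for every $n\ge1$ there are $X_0,\dots,X_n\in\SM(G)$ whose union is $n$-thick. In particular, $\SM(G)$ is not an ideal.
\end{theorem}

Each of the two assumptions is strictly weaker than $\CH$. The first follows from Martin's Axiom and holds in the random model. The second holds in the Sacks model. Discrete groups have to be excluded, since all their subsets are strongly meager. In the model of Theorem \ref{known}(2) we have $\add(\M)=\cc$. Hence, for a cardinal $\mathfrak x$ of Cicho\'n's diagram, $\mathfrak x=\cc$ implies that $\SM$ is not an ideal precisely when $\mathfrak x$ is $\add(\N)$ or $\cov(\N)$.

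Under the first assumption, every pattern of unions that is not ruled out by monotonicity does occur.

\begin{theorem}\label{pattern}
Assume $\cov(\N)=\cc$ and let $G$ be as above. Let $\mathcal A\subseteq P(\omega)$ be nonempty and closed under subsets. Then there are sets $X_i\subseteq G$, $i\in\omega$, such that for every $a\subseteq\omega$,
$$\bigcup_{i\in a}X_i\in\SM(G)\iff a\in\mathcal A.$$
\end{theorem}

The method works under two further hypotheses. Below, $\mathfrak b_\kappa$ is the least size of a family in $\kappa^\kappa$ that no single function eventually dominates, and $\ZFC^\star$ is a sufficiently large finite fragment of $\ZFC$.

\begin{theorem}\label{more}
The conclusion of Theorem \ref{main} also follows from each of these assumptions:
\begin{enumerate}
\item $\cov(\N)=\cof(\N)=\kappa$, where $\kappa$ is regular and $\cc<\mathfrak b_\kappa$;
\item there are transitive models $M_\alpha$, $\alpha<\lambda$, of $\ZFC^\star$ such that the sets $M_\alpha\cap2^\omega$ increase, their union is $2^\omega$, and there is a random real over each $M_\alpha$.
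\end{enumerate}
In particular, it holds after adding uncountably many random reals, by a measure algebra, to any model of $\ZFC$.
\end{theorem}

The natural common weakening of the two assumptions in Theorem \ref{main} is $\cov(\N)=\cof(\N)$. The theorem shows that this suffices when $\cc\le\aleph_2$. We do not know whether it always suffices. In a counterexample the common value $\kappa$ would satisfy $\aleph_1<\kappa<\cc$, with $\kappa$ singular or $\mathfrak b_\kappa\le\cc$.

\section{Framework}\label{frame}

From \cite{BS1} we take the idea of building the null set $H$ as the upper limit of randomly chosen sets with almost independent translates. We do not use the norms, the fusion argument or the Aronszajn tree of that paper. Instead we put a family of measures on translates of $H$ and show that a given null set can be charged only by exceptional members of this family. Points and translations are then chosen alternately, as in the usual construction of a strongly meager set of size $\cc$ (see \cite[Section 5]{BS3}).

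The paper is arranged as follows.
\begin{itemize}
\item In this section we list the properties of the measures (Theorem \ref{tool}). From them we derive Theorems \ref{main} and \ref{pattern} for $\T$ and for profinite groups.
\item Theorem \ref{tool} is proved in sections \ref{indep}--\ref{meas}.
\item Section \ref{further} gives Theorem \ref{more} for the same groups.
\item Section \ref{groups} transfers all three theorems to an arbitrary $G$.
\end{itemize}

Until section \ref{groups}, $K$ is either $\T$ or an infinite metrizable profinite group, such as $2^\omega$. Let $\mu$ be its Haar probability measure and let $\N_K$ be the family of its Borel null sets. Fix a partition of $\omega$ into infinite sets $P_1,P_2,\dots$. A \emph{selector} is a function $\tau$ from a subset of $\omega$ into $K$.

The next theorem needs no additional axioms.

\begin{theorem}\label{tool}
There exist a set $H\in\N_K$, open neighborhoods $O_k$ $(k\in\omega)$ of the identity, sets $S_k(N)\subseteq K$ $(k\in\omega,\ N\in\N_K)$, and, for every selector $\tau$, a Borel probability measure $\nu_\tau$ concentrated on a closed set $C_\tau\subseteq K$, such that:
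\begin{enumerate}
\item[(A0)] $\bigcup\{O_k:k\in P_i,\ k\ge m\}$ is dense for all $i$ and $m$;
\item[(A1)] if $\tau(k)\in zO_k$ for infinitely many $k\in\dom(\tau)$, then $C_\tau\subseteq zH$;
\item[(A2)] if $\tau(k)\in yS_k(N)$ for only finitely many $k\in\dom(\tau)$, then $\nu_\tau(yN)=0$;
\item[(A3)] for all $N,N'\in\N_K$ the following set is null:
$$E(N',N)=\bigcap_m\bigcup_{k\ge m}S_k(N')S_k(N)^{-1}.$$
\end{enumerate}
\end{theorem}

Fix such objects. Every Borel probability measure $\nu$ on $K$ is the image of the product measure on $2^\omega$ under a Borel map. Hence fewer than $\cov(\N)$ sets of $\nu$-measure zero cannot cover a set of $\nu$-measure one. We will use this for $\mu$ and for the measures $\nu_\tau$.

\begin{definition}
A requirement is a triple $p=(N,y,j)$, where $N\in\N_K$, $y\in K$, and $j$ is a label, called the color of $p$. A point $x$ obeys $p$ if $x\notin yN$. For $z\in K$ let
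$$A(p,z)=\{k: z\in yS_k(N)\}.$$
A family of requirements is separated if $A(p,z)\cap A(q,z)$ is finite whenever $z\in K$ and $p,q$ are members of different colors.
\end{definition}

The intended meaning of $(N,y,j)$ is $X_j\cap yN=\emptyset$. The first lemma lets us add requirements, and the second lets us add points.

\begin{lemma}\label{add}
Let $p=(N,y,j)$ and $p'=(N',y',j')$ be requirements.
\begin{enumerate}
\item If $y\notin xN^{-1}$, then $x$ obeys $p$.
\item If $y\notin y'E(N',N)$, then $A(p,z)\cap A(p',z)$ is finite for every $z$.
\end{enumerate}
Consequently, given $N$ and $j$, a set $Y\subseteq K$ and a separated family $\mathcal R$, both of size less than $\cov(\N)$, there is $y$ such that $\mathcal R\cup\{(N,y,j)\}$ is separated and all points of $Y$ obey $(N,y,j)$. We may also require $y$ to avoid fewer than $\cov(\N)$ prescribed null sets.
\end{lemma}

\begin{proof}
Part (1) is immediate. If $k\in A(p,z)\cap A(p',z)$, then $z=ys=y's'$ with $s\in S_k(N)$ and $s'\in S_k(N')$. So $y'^{-1}y\in S_k(N')S_k(N)^{-1}$, which gives (2). By (A3), the last assertion only asks $y$ to avoid fewer than $\cov(\N)$ null sets.
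\end{proof}

\begin{lemma}\label{select}
Let $\mathcal R$ be a separated family, of any size, and let $z_1,\dots,z_n\in K$. There are a selector $\tau$ and a set $J$ of at most $n$ colors of members of $\mathcal R$ such that
\begin{enumerate}
\item $C_\tau\subseteq z_1H\cap\dots\cap z_nH$;
\item $\nu_\tau(yN)=0$ for every $(N,y,j)\in\mathcal R$ with $j\notin J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $1\le i\le n$. If $A(p,z_i)\cap P_i$ is infinite for some $p\in\mathcal R$, pick one such $p$, let $A_i=A(p,z_i)\cap P_i$, and put the color of $p$ into $J$. Otherwise let $A_i=P_i$. The sets $A_i$ are infinite and pairwise disjoint. Define $\tau$ on their union by $\tau(k)=z_i$ for $k\in A_i$.

Since each $O_k$ contains the identity, (1) follows from (A1). Suppose that the color of $q\in\mathcal R$ is not in $J$. Then $A(q,z_i)\cap A_i$ is finite for every $i$: in the first case because $\mathcal R$ is separated, and in the second by the case assumption. So (2) follows from (A2).
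\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $K$]
Fix $n$. The colors are $0,\dots,n$.

\medskip
{\sc Case 1}. $\cov(\N)=\cc$.

Enumerate $\N_K\times\{0,\dots,n\}$ as $\{(N_\alpha,j_\alpha):\alpha<\cc\}$ and $K^n$ as $\{z^\alpha:\alpha<\cc\}$. By induction we choose requirements $p_\alpha=(N_\alpha,y_\alpha,j_\alpha)$, points $x_\alpha$ and colors $i_\alpha$.

At stage $\alpha$ use Lemma \ref{add} to choose $y_\alpha$ so that $\{p_\beta:\beta\le\alpha\}$ is separated and every $x_\beta$, $\beta<\alpha$, obeys $p_\alpha$. Apply Lemma \ref{select} to this family and to $z^\alpha$, obtaining $\tau$ and $J$. Since there are $n+1$ colors, we can pick $i_\alpha\notin J$. The sets $y_\beta N_\beta$ with $\beta\le\alpha$ and $j_\beta=i_\alpha$ have $\nu_\tau$-measure zero, and there are fewer than $\cov(\N)$ of them. Choose $x_\alpha\in C_\tau$ outside all of them.

Let $X_j=\{x_\alpha:i_\alpha=j\}$. Then $X_{j_\beta}\cap y_\beta N_\beta=\emptyset$ for every $\beta$, so each $X_j$ is strongly meager. Since $x_\alpha\in\bigcap_i z_i^\alpha H$, the union of the $X_j$ is $n$-thick.

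\medskip
{\sc Case 2}. $\cof(\N)=\aleph_1$.

Now $\aleph_1$ points have to serve all tuples in $K^n$. As $\mu$ is atomless, $\N_K$ has a cofinal subfamily of size $\aleph_1$. Let $\{(N_\alpha,j_\alpha):\alpha<\omega_1\}$ list its members paired with all colors. The space $K^n$ is perfect and $\non(\M)=\aleph_1$, so we can also fix a nonmeager set $\{w^\alpha:\alpha<\omega_1\}\subseteq K^n$.

At stage $\alpha$ choose $p_\alpha=(N_\alpha,y_\alpha,j_\alpha)$ so that $\{p_\beta:\beta\le\alpha\}$ is separated and the countably many points chosen earlier obey $p_\alpha$. List this family as $\{q_m:m\in\omega\}$. For $1\le i\le n$ and $k\in P_i$, let $c_\alpha(k)$ be the color of the first $q_m$ with $k\in A(q_m,w^\alpha_i)$, and let $c_\alpha(k)=0$ if there is none. Each $q_m$ has finitely many predecessors and the family is separated. Hence $c_\alpha(k)$ is the color of $q_m$ for all but finitely many $k\in A(q_m,w_i^\alpha)\cap P_i$.

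For each color $j$ define a selector $\tau_{\alpha,j}$ by
$$\tau_{\alpha,j}(k)=w^\alpha_i\quad\text{if }1\le i\le n,\ k\in P_i\text{ and }c_\alpha(k)\ne j.$$
By (A2), $\nu_{\tau_{\alpha,j}}(y_\beta N_\beta)=0$ whenever $\beta\le\alpha$ and $j_\beta=j$. Choose $x_{\alpha,j}\in C_{\tau_{\alpha,j}}$ outside these sets.

As in Case 1, the sets $X_j=\{x_{\alpha,j}:\alpha<\omega_1\}$ are strongly meager. Let $z_1,\dots,z_n\in K$. By (A0),
$$\{w\in K^n:\forall i\ \exists^\infty k\in P_i\ \ w_i\in z_iO_k\}$$
is a dense $G_\delta$ set, so it contains some $w^\alpha$. For each $i$ there is a color $l_i$ such that $w^\alpha_i\in z_iO_k$ and $c_\alpha(k)=l_i$ for infinitely many $k\in P_i$. Take $j\notin\{l_1,\dots,l_n\}$. All these $k$ lie in the domain of $\tau_{\alpha,j}$, so (A1) gives $x_{\alpha,j}\in z_1H\cap\dots\cap z_nH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pattern} for $K$]
If $\mathcal A=P(\omega)$, let all $X_i$ be empty. Otherwise use the members of $\mathcal A$ as colors. Enumerate $\N_K\times\mathcal A$ as $\{(N_\alpha,a_\alpha):\alpha<\cc\}$ and $K\times(P(\omega)\setminus\mathcal A)$ as $\{(z_\alpha,b_\alpha):\alpha<\cc\}$.

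At stage $\alpha$ choose $p_\alpha=(N_\alpha,y_\alpha,a_\alpha)$ as in Case 1, and apply Lemma \ref{select} to the single point $z_\alpha$. Since $|J|\le1$, we have $\bigcup J\in\mathcal A$, so there is $i_\alpha\in b_\alpha\setminus\bigcup J$. No color containing $i_\alpha$ belongs to $J$. Hence we can choose $x_\alpha\in z_\alpha H$ obeying every $p_\beta$ with $\beta\le\alpha$ and $i_\alpha\in a_\beta$.

Let $X_i=\{x_\alpha:i_\alpha=i\}$. Then $\bigcup_{i\in a_\beta}X_i$ misses $y_\beta N_\beta$ for every $\beta$. If $b\notin\mathcal A$, then $\bigcup_{i\in b}X_i$ meets $zH$ for every $z$.
\end{proof}

\section{Almost independent translates}\label{indep}

In this section we find the sets from which $H$ will be assembled. The first lemma is a variant of the random construction in \cite[Section 3]{BS1}. We need to control only pairs of translates.

For a function $f$ on $K$ and $t\in K$ let $f^t(x)=f(t^{-1}x)$. Inner products and norms are taken in the real space $L^2(\mu)$.

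\begin{lemma}\label{random}
Let $0<\varepsilon<1$ and $\eta,\rho>0$. There are a closed set $D\subseteq K$ and a symmetric open neighborhood $V$ of the identity such that $\mu(VD)\le6\varepsilon$, $\mu(VV)\le\rho$, and the function $\varphi=\varepsilon^{-1}1_D-1$ satisfies
$$|\langle\varphi,\varphi^s\rangle|\le\eta\quad\text{for all }s\notin V.$$
\end{lemma}

\begin{proof}
We use the bounded differences inequality \cite{McD}. It says that if $Q$ is a function of $m$ independent random variables, and changing one of them changes $Q$ by at most $c$, then
$$\Pr(|Q-\mathbb EQ|\ge\eta)\le2e^{-2\eta^2/(mc^2)}.$$

Let $\Gamma$ be a finite group of order $m$. Form $C\subseteq\Gamma$ by including each element independently with probability $\varepsilon$. Put $u=\varepsilon^{-1}1_C-1$ and
$$Q_s=\frac1m\sum_{x\in\Gamma}u(x)u(s^{-1}x).$$
Let $s$ be different from the identity. The two factors in each summand are independent with mean zero, so $\mathbb EQ_s=0$. Changing the decision about one element affects at most two summands, each by at most $\varepsilon^{-2}$. Hence $\Pr(|Q_s|\ge\eta)\le2e^{-\eta^2\varepsilon^4m/2}$. By Markov's inequality, $\Pr(|C|>2\varepsilon m)\le1/2$. So if $m$ is large enough, there is $C$ with $|C|\le2\varepsilon m$ and $|Q_s|\le\eta$ for all $s$ other than the identity. We also require $m\ge4/\rho$.

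Suppose that $K$ is profinite. Let $V$ be an open normal subgroup of sufficiently large index $m$, let $\Gamma=K/V$, and let $D$ be the preimage of $C$. Then $VD=D$, $VV=V$ and $\langle\varphi,\varphi^s\rangle=Q_{sV}$.

Suppose that $K=\T$. Let $\Gamma=\Z/m\Z$, $V=(-1/m,1/m)$ and $D=\bigcup_{j\in C}[j/m,(j+1)/m]$. Then $\mu(V+D)\le3|C|/m$ and $\mu(V+V)\le4/m$. The function $s\mapsto\langle\varphi,\varphi^s\rangle$ has the value $Q_j$ at $j/m$ and is affine between consecutive such points. So its absolute value is at most $\eta$ on $[1/m,1-1/m]$.
\end{proof}

The next statement follows by the standard Bessel-type estimate for almost orthogonal vectors. The important point is that the number of translates in (2) does not depend on $\rho$.

\begin{theorem}\label{few}
Let $0<\varepsilon<1$ and $\theta,\rho>0$. There are a closed set $D\subseteq K$ and a symmetric open neighborhood $V$ of the identity such that, with $\varphi=\varepsilon^{-1}1_D-1$,
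\begin{enumerate}
\item $\mu(VD)\le6\varepsilon$ and $\mu(VV)\le\rho$;
\item if $\|w\|\le1$, then $\{t:|\langle w,\varphi^t\rangle|\ge\theta\}$ is covered by at most $2(\varepsilon\theta)^{-2}$ sets of the form $tV$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{random} with $\eta=\theta^2/2$. Suppose that $t_1,\dots,t_r$ belong to the set in (2), and $t_i^{-1}t_j\notin V$ for $i\ne j$. Let $\sigma_i$ be the sign of $\langle w,\varphi^{t_i}\rangle$. Since $|\varphi|\le\varepsilon^{-1}$ and $\langle\varphi^{t_i},\varphi^{t_j}\rangle=\langle\varphi,\varphi^{t_i^{-1}t_j}\rangle$, we get
$$(r\theta)^2\le\Big\langle w,\sum_i\sigma_i\varphi^{t_i}\Big\rangle^2\le\Big\|\sum_i\sigma_i\varphi^{t_i}\Big\|^2\le r\varepsilon^{-2}+\frac{r^2\theta^2}2.$$
Thus $r\le2(\varepsilon\theta)^{-2}$. If $t_1,\dots,t_r$ is a maximal such family, then the sets $t_iV$ form the required cover.
\end{proof}

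\section{Parameters and the null set}\label{param}

For $k\in\omega$ put
$$\varepsilon_k=2^{-k-1},\qquad\delta_k=2^{-k-2},\qquad L_k=\prod_{j<k}\varepsilon_j^{-1},\qquad\theta_k=\frac{\delta_k}{2L_k}.$$
We define sets $D_k$ and $V_k$ by induction, writing $f_k=\varepsilon_k^{-1}1_{D_k}$ and $\varphi_k=f_k-1$. Suppose that $D_j$ is defined for $j<k$. Let
$$\mathcal F_k=\Big\{\prod_{j\in a}f_j^{t_j}: a\subseteq\{0,\dots,k-1\},\ t_j\in K\Big\},$$
where the empty product is $1$. This family is invariant under left translations, and $0\le F\le L_k$ for $F\in\mathcal F_k$. Each product depends continuously in $L^2$ on $(t_j)_{j\in a}\in K^a$, so $\mathcal F_k$ is compact in $L^2$. Make the following choices, in this order.
\begin{enumerate}
\item[(P1)] $\mathcal G_k\subseteq\mathcal F_k$ is finite, and every member of $\mathcal F_k$ is within distance $\varepsilon_k\delta_k/2$ of a member of $\mathcal G_k$.
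\item[(P2)] $b_k=2|\mathcal G_k|(\varepsilon_k\theta_k)^{-2}$.
\item[(P3)] $D_k$ and $V_k$ are given by Theorem \ref{few} for $\varepsilon=\varepsilon_k$, $\theta=\theta_k$ and $\rho=2^{-k-1}b_k^{-2}$.
\end{enumerate}

Next choose points $e_k\in K$ so that $\{e_k:k\in P_i\}$ is dense for every $i$, and let
$$O_k=V_k\cup e_kV_k.$$
Since $K$ has no isolated points, (A0) holds. Finally define
$$H=\bigcap_m\bigcup_{k\ge m}O_kD_k.$$
As $\mu(O_kD_k)\le12\varepsilon_k$, this is a null $G_\delta$ set.

\section{Measures and exceptional sets}\label{meas}

We now define $S_k(N)$ and $\nu_\tau$ and finish the proof of Theorem \ref{tool}. The measures are built in the manner of Riesz products.

\begin{definition}
For $g\in L^2(\mu)$ let
$$B_k(g)=\Big\{t\in K:\exists F\in\mathcal F_k\ \ \Big|\int gF\varphi_k^t\,d\mu\Big|>\delta_k\Big\}.$$
\end{definition}

\begin{lemma}\label{bad}
\begin{enumerate}
\item If $\|g\|\le1$, then $B_k(g)\subseteq TV_k$ for some $T\subseteq K$ with $|T|\le b_k$.
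\item $B_k(g^y)=yB_k(g)$ for $y\in K$.
\item $B_k(1)=\emptyset$, where $1$ is the constant function.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F$ witness that $t\in B_k(g)$, and choose $F'\in\mathcal G_k$ close to $F$ as in (P1). Then
$$\Big|\int g(F-F')\varphi_k^t\,d\mu\Big|\le\varepsilon_k^{-1}\|g\|\,\|F-F'\|\le\delta_k/2.$$
So $w=gF'/L_k$ satisfies $|\langle w,\varphi_k^t\rangle|\ge\theta_k$. There are at most $|\mathcal G_k|$ such functions $w$, and each has norm at most $1$. Apply Theorem \ref{few}(2) to each of them.

(2) This follows from the left invariance of $\mu$ and of $\mathcal F_k$.

(3) By (2), $B_k(1)$ is empty or equal to $K$. By (1) and (P3), it is contained in a set of measure at most $b_k\mu(V_k)<1$.
\end{proof}

For a selector $\tau$ let
$$F^\tau_m=\prod\big\{f_k^{\tau(k)}:k\in\dom(\tau),\ k<m\big\}\in\mathcal F_m.$$

\begin{lemma}\label{step}
Let $g\in L^2(\mu)$. If $k\notin\dom(\tau)$ or $\tau(k)\notin B_k(g)$, then
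$$\Big|\int gF^\tau_{k+1}\,d\mu-\int gF^\tau_k\,d\mu\Big|\le\delta_k.$$
\end{lemma}

\begin{proof}
The difference $F^\tau_{k+1}-F^\tau_k$ is $0$ in the first case and $F^\tau_k\varphi_k^{\tau(k)}$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tool}]
We have $F_0^\tau=1$ and $\sum_k\delta_k=1/2$. By Lemmas \ref{bad}(3) and \ref{step}, each of the positive measures $F^\tau_m\,d\mu$ has total mass between $1/2$ and $3/2$. Since $K$ is compact and metrizable, a subsequence converges weakly to a measure $\nu'_\tau$ of mass at least $1/2$. Let $\nu_\tau$ be its normalization. By the portmanteau theorem, for every lower semicontinuous $g:K\to[0,\infty]$,
\begin{equation}\label{lsc}
\int g\,d\nu'_\tau\le\limsup_m\int gF^\tau_m\,d\mu.
\end{equation}

Let
$$C_\tau=\bigcap_{k\in\dom(\tau)}\tau(k)D_k,$$
with $C_\emptyset=K$. If $k\in\dom(\tau)$ and $m>k$, then $F^\tau_m$ vanishes on the open set $K\setminus\tau(k)D_k$. By \eqref{lsc} this set has $\nu_\tau$-measure zero. Hence $\nu_\tau(C_\tau)=1$. If $\tau(k)\in zO_k$, then $C_\tau\subseteq zO_kD_k$. This proves (A1).

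Let $N\in\N_K$. Choose open sets $U_i\supseteq N$ with $\mu(U_i)\le4^{-i-1}$, and put $g=\sum_{i\in\omega}1_{U_i}$. Then $g$ is lower semicontinuous, $\|g\|\le1$, and $g=\infty$ on $N$. By Lemma \ref{bad}(1) there are sets $T_k$ with $|T_k|\le b_k$ and $B_k(g)\subseteq T_kV_k$. Define
$$S_k(N)=T_kV_k.$$

Suppose that $\tau(k)\in yS_k(N)$ for only finitely many $k\in\dom(\tau)$. By Lemma \ref{bad}(2), Lemma \ref{step} applies to $g^y$ for all but finitely many $k$. The integrals $\int g^yF^\tau_m\,d\mu$ are finite, so they form a bounded sequence. By \eqref{lsc}, $g^y$ is $\nu_\tau$-integrable. Since $g^y=\infty$ on $yN$, we get $\nu_\tau(yN)=0$. This proves (A2).

Finally, $S_k(N')S_k(N)^{-1}$ is a union of at most $b_k^2$ sets of the form $t'V_kV_kt^{-1}$. The measure $\mu$ is invariant on both sides, so by (P3) this union has measure at most $2^{-k-1}$. Now (A3) follows from the Borel--Cantelli lemma.
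\end{proof}

\noindent{\bf Remark}. The group $K$, the sets $P_i$ and the parameters of section \ref{param} are coded by one real. Let $M$ be a transitive model of $\ZFC^\star$ containing it. If $N$ is coded in $M$, then the sequences $(U_i)$ and $(T_k)$ can be chosen in $M$. If $\tau\in M$, then the convergent subsequence, and with it a code for $\nu_\tau$, can be chosen in $M$. Indeed, what we require of these choices (inclusions, bounds on measures and sizes, and weak convergence) is $\Pi^1_1$ in the codes, and hence absolute.

\section{Two more constructions}\label{further}

In this section we prove Theorem \ref{more} for $K$. Fix $n$. The colors are again $0,\dots,n$.

\begin{proof}[Proof from assumption (1)]
Let $\{(N_\xi,j_\xi):\xi<\kappa\}$ list the members of a cofinal subfamily of $\N_K$ paired with all colors. We prepare $\kappa$ candidate translations for each $\xi$ and choose among them at the end. By induction on $\gamma<\kappa$, and for fixed $\gamma$ on $\xi\le\gamma$, use Lemma \ref{add} to find requirements
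$$p_{\xi,\gamma}=(N_\xi,y_{\xi,\gamma},j_\xi)\quad\text{with}\quad y_{\xi,\gamma}\notin\bigcup_{\zeta\le\gamma}N_\zeta,$$
which together form a separated family.

For each $z\in K^n$ apply Lemma \ref{select} to this whole family, and pick a color $j(z)\notin J$. For $\alpha<\kappa$ we can then choose $x_{z,\alpha}\in\bigcap_iz_iH$ obeying all $p_{\xi,\gamma}$ of color $j(z)$ with $\xi\le\gamma<\alpha$. Since $\kappa$ is regular, there is $h_z\in\kappa^\kappa$ with the following property: whenever $\alpha\le\xi$, the null set $x_{z,\alpha}N_\xi^{-1}$ is contained in some $N_\zeta$ with $\zeta\le h_z(\xi)$.

As $\cc<\mathfrak b_\kappa$, some $h\in\kappa^\kappa$ eventually dominates every $h_z$. We may assume that $h(\xi)\ge\xi$ for all $\xi$. For each $z$ choose $\alpha(z)<\kappa$ such that $h(\xi)<\alpha(z)$ for $\xi<\alpha(z)$, and $h(\xi)\ge h_z(\xi)$ for $\xi\ge\alpha(z)$. Let
$$X_j=\{x_{z,\alpha(z)}:z\in K^n,\ j(z)=j\}.$$
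The union of these sets is $n$-thick. It remains to check that $x_{z,\alpha(z)}$ obeys $p_{\xi,h(\xi)}$ whenever $j(z)=j_\xi$. For $\xi<\alpha(z)$ this holds by the choice of the point. For $\xi\ge\alpha(z)$ we have $y_{\xi,h(\xi)}\notin x_{z,\alpha(z)}N_\xi^{-1}$ by the choice of $h_z$, and Lemma \ref{add}(1) applies.
\end{proof}

\begin{proof}[Proof from assumption (2)]
No $M_\alpha$ contains all reals, so $\lambda$ is a limit ordinal. Passing to a cofinal subsequence, we may assume that $M_0$ contains the real from the Remark in section \ref{meas}, and that $M_{\alpha+1}$ contains a real $r_\alpha$ random over $M_\alpha$. By that Remark, we may choose $(S_k(N))_{k\in\omega}$ in the first model in which $N$ is coded, and $\nu_\tau$ in the first model containing $\tau$.

Let $\nu$ be a Borel probability measure on $K$ coded in $M_\alpha$. Take a Borel map, coded in $M_\alpha$, which carries the product measure to $\nu$, and apply it to $r_\alpha$. We obtain a point of $K\cap M_{\alpha+1}$ that avoids every Borel $\nu$-null set coded in $M_\alpha$. Call such a point $\nu$-random over $M_\alpha$.

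We build a separated family of requirements and the sets $X_j$ in $\lambda$ stages. Every requirement or point added at stage $\alpha$ will be coded in $M_{\alpha+1}$. Write $\alpha=(n+2)\cdot\gamma+l$ with $l\le n+1$.

\medskip
{\sc Case 1}. $l\le n$. Choose $y\in M_{\alpha+1}$ that is $\mu$-random over $M_\alpha$, and add the requirements $(N,y,l)$ for all $N\in\N_K$ coded in $M_\alpha$. They all have the same color. For an earlier point $x$ and an earlier requirement $(N',y',j')$, the null sets $xN^{-1}$ and $y'E(N',N)$ are coded in $M_\alpha$. By parts (1) and (2) of Lemma \ref{add}, the earlier points obey the new requirements and the family remains separated.

\medskip
{\sc Case 2}. $l=n+1$. For each $z\in K^n\cap M_\alpha$ apply Lemma \ref{select} to the family built so far, and pick a color $j\notin J$. The selector $\tau$ is defined from $z$ and at most $n$ earlier requirements, so $\tau\in M_\alpha$. Put into $X_j$ a point of $M_{\alpha+1}$ that is $\nu_\tau$-random over $M_\alpha$. It lies in $C_\tau\subseteq\bigcap_iz_iH$ and obeys all earlier requirements of color $j$.

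\medskip
Each value of $l$ occurs cofinally often, and every $N\in\N_K$ and $z\in K^n$ is eventually coded in $M_\alpha$. So the sets $X_j$ are strongly meager and their union is $n$-thick.

For the last sentence of Theorem \ref{more}, let $r\in2^I$ be generic over $\mathbf V$ for the measure algebra, where $I$ is uncountable. In $\mathbf V$ split $I$ into infinite sets $I_\beta$, $\beta<\omega_1$, and let $\mathbf V_\alpha$ be the extension of $\mathbf V$ by the restriction of $r$ to $\bigcup_{\beta<\alpha}I_\beta$. Every real of $\mathbf V[r]$ depends on countably many coordinates, so it lies in some $\mathbf V_\alpha$. The coordinates in $I_\alpha$ give a random real over $\mathbf V_\alpha$. Thus suitable rank-initial segments of the models $\mathbf V_\alpha$ witness (2).
\end{proof}

\section{Other groups}\label{groups}

It remains to pass from $K$ to an arbitrary nondiscrete $G$. A similar reduction to special groups is used for a covering problem by Elekes and T\'oth \cite{ET}.

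\begin{lemma}\label{transfer}
\begin{enumerate}
\item Let $L$ be a closed subgroup of $G$ and $X\subseteq L$. If $X$ is strongly meager, or $n$-thick, in $L$, then it has the same property in $G$.
\item Let $\pi:\R\to\T$ be the quotient map. If $X$ is strongly meager, or $n$-thick, in $\T$, then $\pi^{-1}(X)$ has the same property in $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N\subseteq G$ be Borel. By Fubini's theorem, applied to $\{(g,l)\in G\times L:gl\in N\}$, the set $N$ is null if and only if $g^{-1}N\cap L$ is null in $L$ for almost every $g$.

Suppose that $X\in\SM(L)$ and $N$ is null. Pick $g$ such that $g^{-1}N\cap L$ is null in $L$, and then $l\in L$ with $X\cap l(g^{-1}N\cap L)=\emptyset$. Then $X\cap lg^{-1}N=\emptyset$.

Suppose that a Borel set $H\subseteq L$ witnesses that $X$ is $n$-thick in $L$. There is a Borel map $s:G\to G$ which is constant on left cosets of $L$ and satisfies $s(g)\in gL$ \cite[12.17]{Ke}. Let $H'=\{g:s(g)^{-1}g\in H\}$. For every $g\in G$,
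$$g^{-1}H'\cap L=g^{-1}s(g)H,$$
and this is a translate of $H$ by an element of $L$. Hence $H'$ is null and witnesses that $X$ is $n$-thick in $G$.

(2) Images and preimages of null sets under $\pi$ are null. If $X$ misses $\pi(y)+\pi(N)$, then $\pi^{-1}(X)$ misses $y+N$. If $H$ witnesses that $X$ is $n$-thick, then $\pi^{-1}(H)$ does so for $\pi^{-1}(X)$.
\end{proof}

\begin{lemma}\label{structure}
Every nondiscrete locally compact Polish group $G$ has a closed subgroup isomorphic to $\R$, to $\T$, or to an infinite profinite group.
\end{lemma}

\begin{proof}
If $G$ is totally disconnected, it has a compact open subgroup by van Dantzig's theorem \cite[7.7]{HR}. This subgroup is profinite, and it is infinite because $G$ is not discrete.

Otherwise the identity component of $G$ is nontrivial. By the Gleason--Yamabe structure theory \cite{MZ}, a nontrivial connected locally compact group admits a nontrivial continuous homomorphism from $\R$. By Weil's lemma \cite[9.1]{HR}, either this homomorphism is an isomorphism onto a closed subgroup, and we are done, or the closure $A$ of its image is compact.

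In the latter case $A$ is a nontrivial compact connected metrizable abelian group. So its dual $\Lambda$ is nontrivial, countable and torsion-free \cite[\S24]{HR}. If $\Lambda$ is finitely generated, then $A$ is a torus and contains $\T$. If not, let $F$ be the free subgroup generated by a maximal independent subset of $\Lambda$. The group $\Lambda/2F$ is a torsion group. It is infinite, since otherwise $F$ would have finite rank and finite index. Its dual is an infinite profinite closed subgroup of $A$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}, \ref{pattern} and \ref{more}]
For $\T$ and for infinite metrizable profinite groups, the theorems were proved in sections \ref{frame} and \ref{further}. Each of them asserts that there are sets of which certain unions are strongly meager and certain others are $n$-thick, with $n=1$ in Theorem \ref{pattern}. Since preimages commute with unions, Lemma \ref{transfer}(2) gives the theorems for $\R$. Lemmas \ref{structure} and \ref{transfer}(1) then give them for $G$.
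\end{proof}

\end{document}
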